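# Subextensive Kolmogorov–Sinai entropy and extensive topological entropy in the Hamiltonian Mean Field model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine whether chaos is extensive in the Hamiltonian Mean Field (HMF) model of $N$ rotators. At microcanonical equilibrium we prove that the Kolmogorov–Sinai entropy is at most $CN^{2/3}$. The bound has no logarithmic correction and is uniform on every compact interval of positive energy densities, so it covers the clustered phase, the gaseous phase and the critical point. The Lyapunov spectrum therefore collapses at least as fast as $N^{-1/3}$, a law previously supported by simulations and random matrix models. The proof uses equal-time fluctuations only and assumes no decay of correlations. We also prove that at every positive energy density the topological entropy is of order $N$.

*Keywords:* Hamiltonian dynamics, Lyapunov spectra, Kolmogorov–Sinai entropy, mean-field models

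## 1. Introduction

In a chaotic system with short-range forces one expects each degree of freedom to produce information at a finite rate. Mean-field systems need not behave in this way. As $N$ grows, each particle moves in an almost steady field, and its instability comes from the small fluctuations of that field. The HMF model [1], which has a second order transition at energy density $U_c=3/4$, is the standard test case.

Latora, Rapisarda and Ruffo [2] computed its Lyapunov spectrum and its Kolmogorov–Sinai (K-S) entropy $S_{KS}$. Their data indicated a nonzero limit of $S_{KS}/N$ in the clustered phase, growing as $U^{3/4}$, a peak at $U_c$, and a decay close to $N^{-1/5}$ above it. Later work changed this picture. Tănase-Nicola and Kurchan [3] argued that the spectrum should vanish in the limit. Manos and Ruffo [4] found that $S_{KS}/N$ scales as $N^{-1/3}$ below $U_c$, while $N^{-1/4}$ fitted better above it. They left the explanation of the low energy scaling open. Ginelli et al. [5] reported a vanishing bulk spectrum with $O(\ln N)$ exceptional exponents, and an $N^{-1/3}$ law for a test rotator away from the separatrix. All these results are numerical or rest on uncontrolled approximations, as do the estimates of the maximal exponent in Refs. [6,7].

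The power $1/3$ has a known origin. A Hamiltonian system with one degree of freedom, driven by white noise of amplitude $\epsilon$, has a Lyapunov exponent of order $\epsilon^{2/3}$ [8,9], and here $\epsilon\sim N^{-1/2}$. But the mean field is generated by the deterministic dynamics, so it is neither white nor independent of the rotator it drives. The clustered phase also has a separatrix, and at $U_c$ the fluctuations grow to $N^{-1/4}$.

In this paper we prove $S_{KS}\le CN^{2/3}$ in all these regimes. We replace the randomness of the forcing by a Plancherel inequality: a signal of small mean square can resonate with only a few rotators. We handle the critical fluctuations by comparing the magnetization with that of the slow rotators. We then show that the energy surface nevertheless contains invariant sets with entropy proportional to $N$.

Sec. 2 states the results. Sec. 3 contains the equilibrium estimates and Sec. 4 the analysis of one forced rotator. They are combined in Sec. 5. The topological entropy is treated in Sec. 6, and Sec. 7 concludes.

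## 2. The HMF model

Put $\mathbf m(\theta)=(\cos\theta,\sin\theta)$, $\mathbf m_i=\mathbf m(\theta_i)$, $\mathbf M=N^{-1}\sum_i\mathbf m_i$ and $M=|\mathbf M|$. The Hamiltonian and the equations of motion are

$$H=\sum_i\frac{p_i^2}{2}+V,\qquad V=\frac N2(1-M^2),\qquad \dot\theta_i=p_i,\qquad \dot p_i=\mathbf M\cdot\mathbf m'(\theta_i).$$

Tangent vectors obey

$$\delta\ddot\theta_i=-(\mathbf M\cdot\mathbf m_i)\,\delta\theta_i+\sum_j\mathcal C_{ij}\,\delta\theta_j,\qquad \mathcal C_{ij}=\frac{\mathbf m_i\cdot\mathbf m_j}{N}.\tag{1}$$

The matrix $\mathcal C$ is positive semidefinite with trace 1. We call Eq. (1) without $\mathcal C$ the *diagonal equation*.

We work on the surface $H=NU$, $\sum_ip_i=0$, and write $\langle\cdot\rangle$ for the microcanonical average. If $\lambda_1\ge\dots\ge\lambda_{2N}$ are the Lyapunov exponents, we set, as in Ref. [2],

$$S_{KS}=\Big\langle\sum_j\max(\lambda_j,0)\Big\rangle .$$

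This bounds the metric entropy by Ruelle's inequality [10]. Ergodicity is not assumed. Let $h_{top}$ be the topological entropy of the flow on the same surface.

**Theorem 1.** *For $0<U_1<U_2$ there is a constant $C$ such that, for all $N\ge3$ and $U\in[U_1,U_2]$,*

$$S_{KS}\le CN^{2/3}.$$

*In particular $\langle\lambda_j\rangle\le C(N/j)\,N^{-1/3}$ for $1\le j\le N$.*

**Theorem 2.** *For every $U>0$ there is $c>0$ such that, for all large $N$,*

$$cN\le h_{top}\le N\min(U,\tfrac12)+\tfrac12 .$$

The upper bound in Theorem 2 is elementary. Write Eq. (1) as $\delta\ddot\theta=\mathcal J\delta\theta$. The matrix $1+\mathcal J$ is positive semidefinite with trace $2V+1$. The symmetric part of the tangent generator has eigenvalues $\pm\frac12$ times those of $1+\mathcal J$. Volumes of any dimension therefore grow at rate at most $V+\frac12$. Ruelle's inequality and the variational principle give the bound.

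The same estimate covers bounded $N$ in Theorem 1, so from now on $N$ is large. In Secs. 3–5 the letters $C,c$ denote positive constants depending only on $U_1,U_2$.

## 3. Microcanonical fluctuations

The kinetic temperature is $T=N^{-1}\sum p_i^2=2U-1+M^2$. Write $p_i=\sqrt T\,v_i$. The vector $v$ is independent of the angles and uniform on the sphere $\sum v_i=0$, $\sum v_i^2=N$. The angles have density proportional to $T_+^{(N-3)/2}$.

Let $\tau_0$ be the power of 2 in $[N^{1/3},2N^{1/3})$ and let $a_0=N^{-0.18}$. Momentum scales $a$ will be powers of 2. Fix a smooth even function $\chi\ge0$ supported in $[-1,1]$ with $\chi(0)>0$. For $a_0\le a<1$ let $\chi_a(v)$ be the multiple of $\chi(v/a)$ whose mean is 1 under the standard Gaussian law $\gamma$. Define

$$\mathbf B_a=\frac1N\sum_i\chi_a(v_i)\mathbf m_i,\qquad \mathbf G_a=\mathbf M-\mathbf B_a,\qquad D_a=|\dot{\mathbf B}_a|+a|\mathbf G_a|.$$

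Thus $\mathbf B_a$ is the magnetization of the slow rotators. For $1\le a\le\tau_0$ we take $\mathbf B_a=\mathbf M$ instead. Finally, divide the $(\theta,p)$ cylinder into square *cells* of side $\ell=2\pi/\lceil N^{2/5}\rceil$.

**Lemma 1.** *There is $T_0>0$ such that:*

1. *$T\ge2T_0$ with probability at least $1-e^{-N}$.*
2. *With probability at least $1-N^{-3}$, every cell holds at most $CN\ell^2$ rotators.*
3. *For every even $q\ge2$,*

$$\big\langle D_a^q\,\mathbf 1\{T\ge T_0,\ M\le16a^2\}\big\rangle\le C_q(a/N)^{q/2}.\tag{2}$$

*Proof.* If all $|\theta_i|\le\eta=\min(1,\sqrt{U_1})$, then $T\ge U_1$. So $T<2T_0$ has probability at most $(2T_0/U_1)^{(N-3)/2}(\pi/\eta)^N$. This gives (1) for small $T_0$.

Next we use a standard comparison with Gaussian variables [11]. For $n$ independent standard Gaussians, the sum and the sum of squared deviations from the sample mean are independent, with laws $\mathcal N(0,n)$ and $\chi^2_{n-1}$. The joint density of the sum and the sum of squares is therefore at most $C/n$, and at $(0,n)$ it is at least $c/n$. The $v_i$ are Gaussians conditioned on these two sums. Hence any $k\le\lceil N/2\rceil$ of them have joint density at most $C$ times the Gaussian one.

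For (2), take $k=\lceil\ln^2N\rceil$. Moving $k$ angles changes $T$ by at most $4k/N$. On $\{T\ge T_0\}$ their conditional density, given the other angles, is thus at most $C^k$. So the event that $T\ge T_0$ and $k$ given rotators lie in a given cell has probability at most $(C_1\ell^2)^k$. With $m=\lceil4C_1N\ell^2\rceil$, the event that $T\ge T_0$ and the cell holds at least $m$ rotators has probability at most

$$\binom Nk(C_1\ell^2)^k\Big/\binom mk\le2^{-k}.$$

At most $CN^2$ cells are accessible, and (2) follows.

For (3), let $\psi$ have zero Gaussian mean and satisfy $\int|\psi|^qd\gamma\le C_qh^qa$ for all even $q$, with $Na\ge1$. Let the coefficients $|c_i|\le1$ depend only on the angles. Split the sum below into two halves, apply the Gaussian comparison, and expand the $q$-th power. Conditionally on the angles this gives

$$\Big\langle\Big|\frac1N\sum c_i\psi(v_i)\Big|^q\Big\rangle\le C_q(h^2a/N)^{q/2}.\tag{3}$$

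With $\psi=v$ and $h=a=1$ we get $\langle|\dot{\mathbf M}|^q\rangle\le C_qN^{-q/2}$, which settles $a\ge1$. For $a<1$, the choice $\psi=\chi_a-1$, $h=1/a$ bounds $a|\mathbf G_a|$. Since $\dot T=2\mathbf M\cdot\dot{\mathbf M}$,

$$\dot{\mathbf B}_a=\frac1N\sum_i\Big[\sqrt T\,v_i\chi_a(v_i)\mathbf m_i'+\frac{\dot p_i}{\sqrt T}\chi_a'(v_i)\mathbf m_i-\frac{\mathbf M\cdot\dot{\mathbf M}}{T}v_i\chi_a'(v_i)\mathbf m_i\Big].$$

The functions $v\chi_a$ and $\chi_a'$ are odd. Eq. (3) applies to them with $h=1$ and $h=a^{-2}$ respectively, and $|\dot p_i|\le M\le16a^2$. The last term is at most $Ca|\dot{\mathbf M}|$. ∎

Call an orbit *typical* on a time interval $J$ of length at most $\tau_0$ if the cell bound holds at the start of $J$ and, throughout $J$,

$$T\ge T_0,\qquad D_a\le N^{-0.49}a^{1/2}\quad\text{for every }a\in[a_0,\tau_0]\text{ with }M\le9a^2.\tag{4}$$

This has probability at least $1-N^{-2}$. Indeed, where $T\ge T_0$ the time derivatives of $\mathbf M$, $\mathbf G_a$ and $\dot{\mathbf B}_a$ are bounded by a fixed power of $N$. It is therefore enough to apply Lemma 1, with $q$ large, on a grid of polynomially many times.

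## 4. The forced rotator

This section is deterministic. We consider one rotator, $\ddot\theta=\mathbf M(t)\cdot\mathbf m'(\theta)$, in a prescribed field $\mathbf M=\mathbf B+\mathbf G$. Its linearization is the diagonal equation.

### 4.1 Action-angle variables

Write $\mathbf B=B\,\mathbf m(\phi)$ and

$$h=\tfrac12p^2-\mathbf B\cdot\mathbf m(\theta),\qquad d=\big||h|-B\big|.$$

The quantity $d$ vanishes on the separatrix and at the bottom of the well. At $t=0$ fix a reference point with $\frac12\le p^2+B\le5$ and with values $h_*$ and $d_*>0$. Put $L=2+|\ln d_*|$ and $\rho=c\,d_*$. Put $s=\min(d_*,1)$ if $h_*<0$, and $s=1$ otherwise.

Let $(\varphi,I)$ be action-angle variables of $h$ at frozen $\mathbf B$, let $\omega$ be the frequency, and let $I_*$ be the action of the reference point. Set

$$y=\frac{I-I_*}{\rho},\qquad \mathbf b=\frac{\mathbf B-\mathbf B(0)}{\rho},\qquad \xi=\frac{(\dot{\mathbf B},\mathbf G)}{\rho}\in\mathbb R^4 .$$

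**Lemma 2.** *For small $c$ these coordinates exist for $|y|\le4$, $|\mathbf b|\le1$. There $c/L\le\omega\le C$, and the motion reads*

$$\dot\varphi=\omega(y,\mathbf b)+\xi\cdot g(\varphi,y,\mathbf b),\qquad \dot y=\xi\cdot f(\varphi,y,\mathbf b),\tag{5}$$

*where $f$ has zero mean in $\varphi$. For some $2\le\Lambda\le CL^C$, the functions $f$, $g$ and $\omega_y/s$ have $C^6$ norm at most $\Lambda$, and $|\omega_y|\ge s/\Lambda$. The matrix $\partial(\theta,p)/\partial(\varphi,y)$ has norm at most $\Lambda$ and determinant $\pm\rho$.*

*Proof.* At the reference point $\frac1{10}\le\max(|h|,B)\le C$. We work in the region $|h-h_*|+|\mathbf B-\mathbf B(0)|\le d_*/4$.

Let $\mathsf K(\nu)$ be the complete elliptic integral with parameter $\nu$, and let $\kappa=\pi\mathsf K(1-\nu)/2\mathsf K(\nu)$. The classical solution of the pendulum [12] is, for librations,

$$\nu=\frac{B+h}{2B},\qquad\omega=\frac{\pi\sqrt B}{2\mathsf K(\nu)},\qquad\theta-\phi=4\sum_{j\ge1\text{ odd}}\frac{\sin j\varphi}{j\cosh j\kappa},$$

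and for rotations

$$\nu=\frac{2B}{B+h},\qquad\omega=\frac{\pi\sqrt{(B+h)/2}}{\mathsf K(\nu)},\qquad\pm(\theta-\phi)=\varphi+2\sum_{j\ge1}\frac{\sin j\varphi}{j\cosh2j\kappa}.$$

In both cases $p=\omega\,\partial_\varphi\theta$, $\omega\le C$ and $\partial_h\omega\ne0$. In the variables $(I,\mathbf B)$ we have $\partial_Ih=\omega$ and $\partial_{\mathbf B}h=-\bar{\mathbf m}$, where the bar is the average over $\varphi$. So for small $c$ the domain $|y|\le4$, $|\mathbf b|\le1$ lies in our region.

Comparing $\dot h=-\dot{\mathbf B}\cdot\mathbf m+p\,\mathbf G\cdot\mathbf m'$ with $\dot h=\omega\dot I-\bar{\mathbf m}\cdot\dot{\mathbf B}$ gives

$$f=\big((\bar{\mathbf m}-\mathbf m)/\omega,\ \partial_\varphi\mathbf m\big),$$

which has zero mean. When $d_*$ is bounded below, all the estimates follow by compactness. In that case we measure $\varphi$ from $\theta=0$ on rotations, so that the coordinates are smooth at $\mathbf B=0$.

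Now let $d_*$ be small. Then $B\ge1/20$, and either $\nu$ or $1-\nu$ is comparable to $d_*$. The function $\mathsf K\ge\pi/2$ is analytic on $[0,1)$ with positive derivative. Near 1 it equals $A_1\ln\frac1{1-\nu}+A_2$, with $A_1,A_2$ analytic and $A_1(1)=\frac12$.

Consequently $\mathsf K(\nu)$, $\mathsf K(1-\nu)$ and their derivatives of any fixed order under $d_*\partial_h$ and $d_*\partial_{\mathbf B}$ are $O(L)$. Also $\kappa,\omega\ge c/L$. Differentiating the series term by term bounds the derivatives of $\theta$, $p$ and $\omega^{\pm1}$ under these operators and $\partial_\varphi$ by $CL^C$. Since $\partial_y=\rho\omega\partial_h$ and $\partial_{\mathbf b}=\rho(\partial_{\mathbf B}-\bar{\mathbf m}\partial_h)$, the bounds on $f$ and on the Jacobian follow.

Near the separatrix, $|\omega_y|=\rho\omega|\partial_h\omega|$ is comparable to $L^{-3}$. Near the bottom, $\omega$ is analytic in $(h,B)$ and $\partial_h\omega\le-c$, so $\omega_y$ is $\rho$ times a smooth nonvanishing function. This gives the claims on $\omega_y$.

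It remains to bound $g$. The flow preserves area, so $\partial_\varphi g=-\partial_yf$. At $\varphi=0$ we have $\theta=\phi$ for all $y$, whence $\xi\cdot g=-\omega\dot\phi/p$ there, with $p^2=2(h+B)\ge2d$. These two relations give the bounds on $g$. ∎

### 4.2 Growth of tangent vectors

**Lemma 3.** *Let $\tau\ge1$ and $\tau\sup_{[0,\tau]}|\xi|\le1/\Lambda$. There is a set $E\subset[-1,1]$ of measure*

$$|E|\le C\Lambda^C\tau^2\int_0^\tau|\xi|^2dt\tag{6}$$

*with the following property. Take any solution with $y(0)$ within $1/\tau$ of a point of $[-1,1]\setminus E$. For a tangent vector $z$ put*

$$\beta=1+s\tau,\qquad w(t)=\int_0^t\xi\cdot f_\varphi\,dt',\qquad\|z\|_t^2=\delta\varphi^2+\beta^2(\delta y-w\,\delta\varphi)^2.$$

*Then $|w|\le1$ and $\beta|w(\tau)|\le4$. Moreover, solutions of the diagonal equation satisfy $\frac d{dt}\ln\|z\|_t\le r(t)$, with $r\ge0$ and $\int_0^\tau r\,dt\le C\Lambda$.*

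*Proof.* The hypothesis gives $|\mathbf b|\le1$, $|y|\le3$ and $|w|\le1$ on $[0,\tau]$. For integers $k\ne0$ define

$$\Psi(t,y)=\int_0^t\omega(y,\mathbf b(t'))\,dt',\qquad A_k(t,y)=\int_0^t\xi(t')e^{ik\Psi(t',y)}dt'.$$

The first $y$-derivative of $\Psi(t,y)-\Psi(t',y)$ has modulus at least $s|t-t'|/\Lambda$. The next two have modulus at most $\Lambda s|t-t'|$. Let $\zeta\ge0$ be a smooth cutoff, equal to 1 on $[-1,1]$ and supported in $[-2,2]$. Two integrations by parts give

$$\Big|\int\zeta(y)e^{ik(\Psi(t,y)-\Psi(t',y))}dy\Big|\le\frac{C\Lambda^C}{(1+s|t-t'|)^2}.$$

Expanding $|A_k|^2$ and applying Young's inequality in time, we obtain the Plancherel bound

$$\int_{-1}^1|A_k(t,y)|^2dy\le C\Lambda^Cs^{-1}\int_0^\tau|\xi|^2dt .$$

For a function of time write $[A]^2=|A(\tau)|^2+\tau^{-1}\int_0^\tau|A|^2dt$. Put $\mathcal A(y)=\sum_{k\ne0}k^{-2}[A_k(\cdot,y)]$. By Minkowski's inequality $\mathcal A$ obeys the same $L^2$ bound. Define

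$$E=\{y:\ s\tau\mathcal A(y)>1/(2C_2\Lambda^2)\},$$

with $C_2$ the constant in Eq. (7) below. Chebyshev's inequality and $s\le1$ give Eq. (6).

Take $y_0\notin E$ with $|y(0)-y_0|\le1/\tau$. Let $F$ be $f$ or $f_\varphi$, with Fourier coefficients $F_k(y,\mathbf b)$ in $\varphi$, and note that $F_0=0$. Along the solution,

$$\xi\cdot F=\sum_{k\ne0}\dot A_k(t,y_0)\cdot c_k(t),\qquad c_k=F_k(y,\mathbf b)\,e^{ik(\varphi-\Psi(t,y_0))}.$$

By Lemma 2 and Eq. (5),

$$|c_k|\le C\Lambda k^{-2},\qquad|\dot c_k|\le C\Lambda k^{-2}\big(\tau^{-1}+\Lambda s|y-y_0|\big).$$

Integrate by parts in time and use the Cauchy–Schwarz inequality. With $\Delta=s\tau[y-y_0]$ we find

$$\Big[\int_0^t\xi\cdot F\,dt'\Big]\le C_2\Lambda\,\mathcal A(y_0)(1+\Lambda\Delta)\le\frac{1+\Delta}{2s\tau}.\tag{7}$$

For $F=f$ this gives $\Delta\le\sqrt2+(1+\Delta)/2$, so $\Delta<4$. For $F=f_\varphi$ it then gives $s\tau[w]\le5/2$. Since $[w]\le\sqrt2$, we have $\beta[w]\le4$.

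Finally, let $X=\delta\varphi$, $Y=\beta(\delta y-w\,\delta\varphi)$ and $W=1+\beta|w|$. Linearizing Eq. (5), the term $\xi\cdot f_\varphi$ cancels:

$$\dot X=(\omega_y+\xi\cdot g_y)\,\delta y+\xi\cdot g_\varphi\,X,\qquad\dot Y=\beta\big(\xi\cdot f_y\,\delta y-w\dot X\big).$$

Here $|\omega_y+\xi\cdot g_y|\le\Lambda\beta/\tau$ and $\beta|\delta y|\le W\|z\|$. Hence $|\dot X|+|\dot Y|\le5\Lambda W^2\|z\|/\tau$. The bound $\beta[w]\le4$ gives $\tau^{-1}\int_0^\tau W^2dt\le34$. ∎

## 5. Lyapunov spectra and Kolmogorov–Sinai entropy

### 5.1 Regular intervals

For $1\le n\le\log_2\tau_0$ put

$$u=2^{-n},\qquad\tau=u\tau_0,\qquad\sigma=u^{11/10}.$$

The intervals $[j\tau,(j+1)\tau]$ are said to have *level* $n$. We will often use $\tau/\sigma\le CN^{11/30}$ and $\ell/\sigma\le CN^{-1/30}$.

For a tangent vector $z=(\delta\theta,\delta p)$ of rotator $i$, define the reference norm

$$|z|_*=|z|+\tau_0\,|p_i\,\delta p-\dot p_i\,\delta\theta| .$$

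It satisfies $|z|\le|z|_*\le CN|z|$.

Let $Q_n=C_0n^{C_0}$, with $C_0$ large. Rotator $i$ is *regular* on an interval $J$ of level $n$ if there are inner-product norms $\|\cdot\|_t$, of class $C^1$ in $t\in J$, such that:

- **(a)** solutions of the diagonal equation obey $\frac d{dt}\ln\|z\|_t\le r(t)$, with $r\ge0$ and $\int_Jr\,dt\le Q_n$;
- **(b)** $\big|\ln(\|z\|_t/|z|_*)\big|\le Q_n$ at both ends of $J$;
- **(c)** $|\delta\theta|\le N^{0.1}\|z\|_t$ and $\|(0,1)\|_t\le N^{0.4}$ throughout $J$.

When $\tau=1$ every rotator is regular, with the Euclidean norm.

### 5.2 The number of irregular rotators

**Lemma 4.** *On an interval of level $n$, the number of irregular rotators is bounded by a measurable function whose average is at most*

$$R_n=CN\big(n^Cu^{11/10}+a_0\mathbf 1\{\tau>1/a_0\}\big).$$

*Proof.* By stationarity take $J=[0,\tau]$. Orbits that are not typical contribute at most $N^{-1}$, so assume the orbit is typical.

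*Persistence of the field.* Suppose that $\max(a_0,1/\tau)\le a\le\tau_0$, that $M(0)<4a^2$, and that either $a=1/\tau$ or $a\ge\sigma$. As long as $M\le9a^2$, Eq. (4) gives

$$\frac{|\mathbf M(t)-\mathbf M(0)|}{a^2}\le3N^{-0.49}\tau a^{-3/2}\le CN^{-1/30}.\tag{8}$$

By continuity, $M\le9a^2$ on all of $J$.

*Weak field.* Suppose $\tau\le1/a_0$ and $M(0)<\tau^{-2}$. Then $M\le9\tau^{-2}$ on $J$, and the norm $(\delta\theta^2+\tau^2\delta p^2)^{1/2}$ satisfies (a) and (c). It satisfies (b) because $n\ge c\ln N$. All rotators are then regular, and we exclude this case from now on.

*Shells.* Assign to each rotator the scale $a$ with $a^2\le p^2+M<4a^2$ at $t=0$. We count the following rotators as irregular:

- those with $a>1/u$, at most $CNu^2$ by energy conservation;
- those with $a<\sigma$, at most $CN\sigma$ by the cell bound;
- if $\tau>1/a_0$, those with $a<a_0$, at most $CNa_0$ by the cell bound.

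If $\tau\le1/a_0$, then $M(0)\ge\tau^{-2}$, which forces $a\ge1/\tau$. In either case there remain at most $Cn$ shells, with

$$\max(\sigma,a_0,1/\tau)\le a\le1/u.$$

Fix a nonempty shell. Measure time in units of $1/a$, momenta in units of $a$ and fields in units of $a^2$. We apply Sec. 4 in these units, with $\mathbf B=\mathbf B_a$ and duration $a\tau\ge1$. By Eq. (4) the rescaled $|\mathbf G|$ is at most $N^{-0.04}$. Every cell meeting the shell therefore lies in the rescaled region $\frac12\le p^2+B\le5$. Across such a cell the rescaled $h$ varies by at most $C\ell/a$.

We also discard the rotators with $d<\sigma/a$. Their cells lie in $\{d<2\sigma/a\}$. Since $dI=dh/\omega$ and $1/\omega\le C(2+|\ln d|)$, these cells have total area at most $Cn\sigma$ in the original variables. They hold at most $CNn\sigma$ rotators.

*Charts.* The remaining rotators have $d\ge\sigma/a$. They also have $d\ge\sigma/4$, because $d\ge1/3$ when $a\ge4$. Taking reference points among them, we get

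$$L\le Cn,\qquad\Lambda\le Cn^C,\qquad\rho\ge c\sigma,\qquad a\rho\ge c\sigma .$$

A chart $|y|\le\frac12$ covers an energy range of width at least $cd_*/L$ on its family of orbits. So $Cn^2$ such charts cover all these rotators.

In each chart $|\xi|\le D_a/(\rho a^3)$. Hence

$$a\tau|\xi|\le CN^{-0.49}a_0^{-1/2}\,\tau/\sigma\le CN^{-1/30}\le1/\Lambda,$$

and Lemma 3 applies. Across a cell, $a\tau y$ varies by at most $CL\tau\ell/\rho\le CnN^{-1/30}<\frac12$. Therefore, if a rotator of the chart does not meet the condition of Lemma 3, its *entire cell* lies in $\{y\in E\}$.

That set has area $2\pi a\rho|E|$ in the original variables. By the cell bound and Eq. (6), the number of such rotators is at most

$$Cn^CN\,\frac{\tau^2}{a\sigma}\int_JD_a^2\,\mathbf 1\{T\ge T_0,\ M\le9a^2\}\,dt.\tag{9}$$

No independence between $E$ and the rotators is needed, because the cell bound holds for all cells at once. By Eq. (2) and stationarity, the average of Eq. (9) is at most $Cn^C\tau^3/\sigma\le Cn^CNu^{19/10}$. Summing over charts and shells gives $R_n$.

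*Regularity of the others.* We use the norm of Lemma 3, which gives (a) directly. The Jacobian bounds of Lemma 2 give

$$|\delta\theta|\le C\Lambda\|z\|_t,\qquad\|(0,1)\|_t\le\frac{C\Lambda\beta}{a\rho}\le\frac{C\Lambda\tau}{\sigma},$$

which imply (c).

At both ends of $J$, the norm is within a constant factor of $|\delta\varphi|+\beta|\delta y|$. In the original variables,

$$a^2\rho\omega\,\delta y=p\,\delta p-\dot p\,\delta\theta+\mathbf G_a\cdot\mathbf m'\,\delta\theta,$$

and $\tau_0|\mathbf G_a|\le1$ by Eq. (4). The numbers $a$, $\rho$, $\omega$, $\Lambda$ and $\beta/\tau_0$ all lie between $2^{-Cn}$ and $2^{Cn}$. This gives (b). ∎

### 5.3 Proof of Theorem 1

For each rotator, divide the time axis into intervals of level 1. Halve every interval on which the rotator is irregular, and repeat. The process stops at length 1 at the latest. Give the full tangent space the orthogonal sum of the norms attached to the final intervals.

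The logarithmic growth rate of a $k$-dimensional volume is the trace of the generator compressed to the corresponding $k$-plane. The diagonal equation contributes at most $2\sum_ir_i(t)$. By (c), the coupling $\mathcal C$ has trace norm at most $N^{0.1}N^{0.4}=N^{1/2}$ in these norms.

When one rotator passes from an interval of level $n$ to one of level $n'$, only one two-dimensional block of the metric changes. By (b), volumes increase by a factor at most $e^{2(Q_n+Q_{n'})}$.

Let $\Phi_t$ be the flow. For $t$ a multiple of $\tau_0$ we obtain

$$\max_k\ln\big\|\wedge^kD\Phi_t\big\|\le CN(\ln N)^C+N^{1/2}t+C\sum Q_{n(J)} .$$

The sum runs over the final intervals $J\subset[0,t]$ of all rotators. The first term accounts for returning to the Euclidean norm at times $0$ and $t$.

Every final interval of level $n+1\ge2$ is half of an irregular interval of level $n$. Average, divide by $t$ and let $t\to\infty$. By Oseledets' theorem and Lemma 4,

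$$S_{KS}\le N^{1/2}+\frac{CN}{\tau_0}+C\sum_n\frac{Q_{n+1}R_n}{2^{-n}\tau_0}
\le N^{1/2}+\frac{CN}{\tau_0}\sum_{n\ge1}n^C2^{-n/10}+CNa_0^2(\ln N)^C .$$

The series converges, $N/\tau_0\le N^{2/3}$ and $Na_0^2=N^{0.64}$. This proves the first claim. The second follows from $j\langle\lambda_j\rangle\le S_{KS}$. ∎

## 6. Topological entropy

To prove the lower bound in Theorem 2, we let a finite fraction of the rotators move in step. They produce a periodic field in which a smaller fraction moves chaotically.

### 6.1 A horseshoe for one rotator

For $0<\varepsilon<1$ and $\mathcal E>-(1-\varepsilon)^2$ consider

$$\mu=1+\varepsilon\cos\psi,\qquad\dot\psi=\sqrt{(\mathcal E+\mu^2)/\varepsilon},\qquad\ddot\theta=-\mu\sin\theta.\tag{10}$$

Let $\mathcal F$ be the map of $(\theta,\dot\theta)$ over one turn of $\psi$.

We use two known results for smooth surface diffeomorphisms. If the stable and unstable curves of a hyperbolic fixed point cross topologically, possibly with a tangency, there is a compact invariant set of positive entropy [13]. Positive entropy on such a set implies the existence of a compact hyperbolic set of positive entropy [14].

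**Lemma 5.** *The map $\mathcal F$ has a compact hyperbolic set of positive entropy for a dense set of parameters. The same holds for $\mathcal E=0$ and $\varepsilon$ close to 1.*

*Proof.* Since $\mu>0$, the point $(\pm\pi,0)$ is hyperbolic. Orbits leaving $-\pi$ upwards accelerate until they cross $\theta=0$ transversally. Their crossing points form a simple closed analytic curve $\Gamma$ around the $(\psi,\dot\theta)$ cylinder, which depends analytically on the parameters.

By the symmetry $(\theta,\psi,t)\to(-\theta,-\psi,-t)$, the orbits arriving at $+\pi$ from below cross along the mirror image $\Gamma'$ of $\Gamma$ under $\psi\to-\psi$. The two curves have the same area below them. If $\Gamma\ne\Gamma'$, they meet at finitely many points and $\Gamma'$ has points on both sides of $\Gamma$. They therefore cross topologically, and the quoted results apply.

Suppose that $\Gamma=\Gamma'$ with $\mathcal E=0$ and $\varepsilon$ near 1. All orbits of the unstable branch then join $-\pi$ to $\pi$. They form a connected smooth family of critical points of

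$$\int\Big(\tfrac12\dot\theta^2+\mu(1+\cos\theta)\Big)dt,$$

so they all have the same action.

This common value is the minimum over all paths from $-\pi$ to $\pi$. Indeed, we may take a minimizing sequence with a zero in one fixed period, with values in $[-\pi,0]$ before that zero and in $[0,\pi]$ after it. A weak limit is a minimizing connection, and it belongs to the family.

One member of the family crosses $\theta=0$ when $\psi=0$. During the next half unit of time $\mu\ge1$. If $|\theta|\le\pi/2$ throughout this time, the potential term contributes at least $\frac12$ to the action. Otherwise the kinetic term does.

On the other hand, as $\varepsilon\to1$, the function $\mu$ tends to zero on any fixed time interval centred at a passage through $\psi=\pi$. A linear path of duration 80 placed there has action tending to $2\pi^2/80<\frac12$. This is a contradiction, so $\Gamma\ne\Gamma'$ for these parameters.

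At such a parameter value, orient both curves in the direction of increasing $\psi$. Some one-form, polynomial in $\dot\theta$ and trigonometric in $\psi$, has different integrals over them. The difference is an analytic function on the connected parameter domain. It is therefore nonzero on a dense set, on which $\Gamma\ne\Gamma'$. ∎

### 6.2 Many rotators

Given $U>0$, choose parameters as in Lemma 5 and a number $q>0$ such that

$$q(1+\varepsilon)<1,\qquad q^2\mathcal E=2U-1.$$

For $U=\frac12$ take $\mathcal E=0$. For $U\ne\frac12$ we need $\mathcal E/(2U-1)>(1+\varepsilon)^2$. This defines a nonempty open set of parameters: take $\mathcal E$ large if $U>\frac12$, and $\varepsilon$ small if $U<\frac12$.

Let $\eta>0$ be small. Place $n_1=\lfloor q\varepsilon N/2\rfloor$ pairs of rotators at $\pm\psi$, and $n_2=\lfloor\eta N\rfloor$ pairs at $\pm\theta_j$, with opposite momenta in each pair. Leave the others at rest at $0$ or $\pi$, with an excess $qN+O(1)$ at $0$. These configurations form an invariant manifold with zero total momentum, on which $M_y=0$ and $M_x=q\mu+O(\eta+1/N)$.

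In the time variable $\sqrt q\,t$, the equations of motion and the energy constraint read

$$\ddot\theta_j=-\frac{M_x}{q}\sin\theta_j,\qquad q^2\mathcal E=\frac{2qn_1}{N}\dot\psi^2+\frac{2q}{N}\sum_j\dot\theta_j^2-M_x^2 .$$

Solve the constraint for $\dot\psi>0$ and use $\psi$ as time. Each $x_j=(\theta_j,\dot\theta_j)$ then obeys a perturbation of Eq. (10), and the return map is

$$x_j\mapsto\mathcal F(x_j)+\mathcal R_j(x).$$

By Gronwall's inequality, $\mathcal R$ and its derivative are $O(\eta+1/N)$ on bounded sets in the maximum norm over $j$, uniformly in $N$.

We now use the persistence argument familiar from coupled map lattices [15]. Choose any $n_2$ orbits $\bar x_j^k$, $k\in\mathbb Z$, in the hyperbolic set of $\mathcal F$. The sequence $\bar x+e$ is an orbit of the return map if

$$e_j^{k+1}-D\mathcal F(\bar x_j^k)e_j^k=O(|e_j^k|^2)+\mathcal R_j(\bar x^k+e^k).$$

The operator on the left is diagonal in $j$. By hyperbolicity its inverse is bounded in the supremum norm, independently of $N$ and of the chosen orbits. The contraction principle gives a solution of size $O(\eta+1/N)$.

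There are $h_0,\delta>0$ such that, for infinitely many $k$, the hyperbolic set contains $e^{kh_0}$ orbits that are $\delta$-separated within $k$ steps. Fix $\eta$ so small that $|e|<\delta/3$ for large $N$. The return map then has $e^{kh_0n_2}$ orbits that are $\delta/3$-separated, all in one compact invariant set. Its entropy is at least $h_0n_2$.

The return time is bounded independently of $N$. Abramov's formula and the variational principle give $h_{top}\ge cN$, which completes the proof of Theorem 2. ∎

## 7. Conclusions

At equilibrium, the K-S entropy density of the HMF model is $O(N^{-1/3})$ uniformly across the phase transition. The finite limit below $U_c$ and the peak reported in Ref. [2] are thus finite size effects. The decays $N^{-1/5}$ and $N^{-1/4}$ fitted above $U_c$ in Refs. [2,4] cannot be asymptotic.

In contrast, the topological entropy is extensive at every positive energy density, even at zero total momentum. The vanishing of the entropy density is therefore a property of the equilibrium measure, and does not hold for all invariant measures on the energy surface.

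Theorem 1 is an upper bound. Its exponent agrees with the data of Ref. [4] in the clustered phase and with the white noise law [8,9]. We have not proved a matching lower bound, nor that the microcanonical $S_{KS}$ is positive at finite $N$.
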